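\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A quadratic anisotropic minimal graph by averaging]{A quadratic anisotropic minimal graph in six dimensions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mooney's theorem that a quadratic polynomial on $\mathbb{R}^6$ solves an equation of minimal surface type. The integrand is obtained by averaging a Euclidean seminorm over the orthogonal group.
\end{abstract}
\maketitle

\section{Introduction}
Every entire solution of the minimal surface equation on $\mathbb{R}^n$ is affine if $n \leq 7$, by work of Bernstein, Fleming \cite{F}, De Giorgi \cite{DeG}, Almgren \cite{Al} and Simons \cite{S}. Bombieri-De Giorgi-Giusti \cite{BDG} showed that this fails for $n \geq 8$.

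The same question can be asked for the functionals
$$A_{\Phi}(\Sigma) := \int_{\Sigma} \Phi(\nu),$$
where $\Sigma \subset \mathbb{R}^{n+1}$ is a hypersurface with unit normal $\nu$. The integrand $\Phi$ is even, one-homogeneous, and positive and of class $C^{2,\,\alpha}$ on $\mathbb{S}^n$. It is called uniformly elliptic if the hypersurface $\{\Phi = 1\}$ is uniformly convex, and a function is called $\Phi$-minimal if its graph is critical for $A_{\Phi}$. For uniformly elliptic $\Phi$, entire $\Phi$-minimal functions are affine when $n = 2$ (Jenkins \cite{J}) and when $n = 3$ (Simon \cite{Si}). The first counterexample in a dimension below eight was found by Mooney \cite{M}, who proved:

\begin{thm}\label{Main}
There is a uniformly elliptic integrand $\Phi \in C^{2,\,1}(\mathbb{S}^6)$ for which the quadratic polynomial
$$u(p,\,q) := \frac{1}{2}\left(|p|^2 - |q|^2\right), \quad p,\,q \in \mathbb{R}^3,$$
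is $\Phi$-minimal on $\mathbb{R}^6$.
\end{thm}

\noindent Mooney-Yang \cite{MY} later found counterexamples in the optimal dimension $n = 4$, and Qian-Wang-Wei \cite{QWW} found examples modeled on each of the Lawson cones. Those solutions are limits of solutions to Dirichlet problems, and the constructions do not give Theorem \ref{Main}.

The purpose of this note is to give a simpler proof of Theorem \ref{Main}. In \cite{M} the integrand comes from solving a wave equation in two variables with well-chosen data, and most of the work goes into checking that it is uniformly elliptic. This takes the computation of a Hessian determinant, a series expansion near the equator of the sphere, and a separate treatment of the points where the expansion breaks down. We instead define
\begin{equation}\label{PhiDef}
\Phi(p,\,q,\,z) := \int_{O(3)} \sqrt{|p + Rq|^2 + z^2}\,dR,
\end{equation}
where $dR$ is the Haar probability measure. Each function being averaged is convex and solves the linear equation that $u$ imposes on the integrand, so the same is true of $\Phi$. Uniform ellipticity reduces to a fact of linear algebra (Lemma \ref{Independent}), which applies at all points at once. The only computation left is one elementary integral.

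The polynomial $u$ and the idea of regarding the Euler-Lagrange equation as a linear equation for $\Phi$ are taken from \cite{M}. After rescaling, (\ref{PhiDef}) is in fact the integrand found there (see Remark \ref{Same}). That spherical means solve the ultrahyperbolic equation $\Delta_p \varphi = \Delta_q \varphi$ is classical (see \'{A}sgeirsson \cite{As} and John \cite{Jo}), and averaging support functions over rotations is a standard device in convex geometry (see \cite{Sch}). Our contribution is to represent the integrand in the form (\ref{PhiDef}) and to read its ellipticity off this representation. The proof uses no result from the works just cited.

\section{Preliminaries}\label{Preliminaries}

\subsection{Euler-Lagrange Equation}
On the graph of a function $u$, the functional $A_{\Phi}$ equals $\int \varphi(\nabla u)\,dx$ with $\varphi(y) := \Phi(-y,\,1)$. Hence a smooth function $u$ is $\Phi$-minimal exactly when
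\begin{equation}\label{EL}
\varphi_{ij}(\nabla u)\,u_{ij} = 0.
\end{equation}

\subsection{Uniform Ellipticity}
An integrand $\Phi$ is uniformly elliptic provided that
\begin{equation}\label{Elliptic}
\Phi_{vv}(\xi) > 0 \quad \text{ for all linearly independent } \xi,\,v \in \mathbb{R}^{n+1}.
\end{equation}
Indeed, on the compact hypersurface $\{\Phi = 1\}$ we have $\nabla \Phi(\xi) \cdot \xi = 1$, so each unit tangent vector $v$ at $\xi$ is independent of $\xi$. The normal curvature in the direction $v$ is $\Phi_{vv}(\xi)/|\nabla \Phi(\xi)|$, which by (\ref{Elliptic}) and compactness has a positive lower bound.

\section{Proof of Theorem \ref{Main}}\label{Proof}
Write $\xi = (p,\,q,\,z) \in \mathbb{R}^3 \times \mathbb{R}^3 \times \mathbb{R}$. For $R \in O(3)$ let $L_R : \mathbb{R}^7 \rightarrow \mathbb{R}^4$ be the linear map
$$L_R\,\xi := (p + Rq,\,z), \quad \text{ so that } \quad \Phi(\xi) = \int_{O(3)} |L_R\,\xi|\,dR.$$
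The function $\Phi$ is even and one-homogeneous. If $\xi \neq 0$ then $L_I\,\xi$ and $L_{-I}\,\xi$ are not both zero, so $\Phi(\xi) > 0$.

\begin{lem}\label{Independent}
If $\xi,\,v \in \mathbb{R}^7$ are linearly independent, then so are $L_R\,\xi$ and $L_R\,v$ for some $R \in O(3)$.
\end{lem}
\begin{proof}
Changing the sign of the $q$-components of $\xi$ and $v$ amounts to replacing $R$ by $-R$, so we may assume that $L_I\,\xi \neq 0$. If $L_I\,v$ is not a multiple of $L_I\,\xi$, we are done. Otherwise, after subtracting a multiple of $\xi$ from $v$, we may assume that $L_I\,v = 0$. Then $v = (-b,\,b,\,0)$ with $b \neq 0$, and $L_R\,v = (Rb - b,\,0)$.

Since $b^{\perp} \subset \mathbb{R}^3$ is two-dimensional, it contains a unit vector $e$ such that $(e,\,0)$ is not a multiple of $L_I\,\xi$. Let $R_{\theta}$ rotate $b$ towards $e$ by the angle $\theta$. As $\theta \rightarrow 0$ we have
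$$L_{R_{\theta}}\,\xi \rightarrow L_I\,\xi, \quad \theta^{-1}L_{R_{\theta}}\,v \rightarrow |b|\,(e,\,0).$$
The limits are independent, so we can take $R = R_{\theta}$ with $\theta > 0$ small.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
{\it The equation.} With $f(x) := \sqrt{1 + |x|^2}$ on $\mathbb{R}^3$, we have
$$\varphi(p,\,q) = \int_{O(3)} f(p + Rq)\,dR.$$
Because $R$ is orthogonal, the Laplacians of $f(p + Rq)$ in $p$ and in $q$ both equal $(\Delta f)(p + Rq)$. Thus $\Delta_p \varphi - \Delta_q \varphi = 0$ on $\mathbb{R}^6$. Since $D^2u = \text{diag}(I,\,-I)$, this gives (\ref{EL}).

\smallskip

{\it Regularity.} Let $\xi \neq 0$. If $p = 0$ or $q = 0$, then $|L_R\,\xi| = |\xi| > 0$ for all $R$, and $\Phi$ is smooth near $\xi$ by differentiation under the integral. If $p,\,q \neq 0$, then $Rq/|q|$ is uniformly distributed on $\mathbb{S}^2$. By Archimedes' theorem, its component $t$ in the direction of $p$ is uniformly distributed on $[-1,\,1]$. Therefore
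\begin{equation}\label{Formula}
\begin{split}
\Phi(p,\,q,\,z) &= \frac{1}{2}\int_{-1}^1 \sqrt{|p|^2 + |q|^2 + 2t|p||q| + z^2}\,dt \\
&= \frac{\left((|p| + |q|)^2 + z^2\right)^{3/2} - \left((|p| - |q|)^2 + z^2\right)^{3/2}}{6\,|p||q|}.
\end{split}
\end{equation}
On $\{p,\,q \neq 0\}$ the functions $|p|$ and $|q|$ are smooth and positive. The function $(s^2 + z^2)^{3/2}$ is $C^{2,\,1}$ on $\mathbb{R}^2$, since it is three-homogeneous and smooth away from the origin. Hence (\ref{Formula}) is locally $C^{2,\,1}$ on $\{p,\,q \neq 0\}$, and $\Phi \in C^{2,\,1}(\mathbb{S}^6)$.

\smallskip

{\it Ellipticity.} Let $\xi$ and $v$ be independent. By Lemma \ref{Independent} and continuity, there is a compact set $U \subset O(3)$ of positive measure such that $L_R\,\xi$ and $L_R\,v$ are independent for all $R \in U$. Write
$$\Phi(\xi + sv) = \int_{U} |L_R\,\xi + sL_R\,v|\,dR + \int_{O(3) \backslash U} |L_R\,\xi + sL_R\,v|\,dR.$$
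The first term is smooth near $s = 0$ and the second is convex in $s$, so
$$\Phi_{vv}(\xi) \geq \int_U \frac{|L_R\,\xi|^2\,|L_R\,v|^2 - (L_R\,\xi \cdot L_R\,v)^2}{|L_R\,\xi|^3}\,dR > 0.$$
This is (\ref{Elliptic}), and the proof is complete.
\end{proof}

\begin{rem}\label{Same}
By (\ref{Formula}), the integrand constructed in \cite{M} is $\frac{3}{2\sqrt{2}}\,\Phi(p,\,q,\,\sqrt{2}\,z)$.
\end{rem}

\begin{rem}\label{Higher}
The argument is unchanged if we take $z = (z',\,z_m) \in \mathbb{R}^m$, write $|z|^2$ for $z^2$, and let $f = \sqrt{1 + |x|^2 + |z'|^2}$. It then shows that $u$, regarded as a function on $\mathbb{R}^{5 + m}$ that does not depend on the last $m-1$ variables, is minimal for a uniformly elliptic $C^{2,\,1}$ integrand. This covers every dimension $n \geq 6$.
\end{rem}

\begin{rem}\label{Four}
Formula (\ref{PhiDef}) also shows what goes wrong when $p,\,q \in \mathbb{R}^2$, a case in which \cite{M} observed that no rotationally symmetric uniformly elliptic integrand works. If we average over $O(2)$, then monotone convergence gives
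$$\lim_{z \rightarrow 0} \frac{\Phi(e_1,\,e_1,\,z) - \Phi(e_1,\,e_1,\,0)}{z^2} = \frac{1}{2}\int_{O(2)} \frac{dR}{|e_1 + Re_1|} = \infty.$$
As $\Phi$ is even in $z$, it is not $C^2$ at $(e_1,\,e_1,\,0)$. Over $O(3)$ the same integral converges, because the reciprocal of the distance to a point is integrable on $\mathbb{S}^2$.
\end{rem}

\end{document}
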